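\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A Miyaoka--Yau inequality for quaternionic K\"ahler manifolds of finite volume}
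\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quadratic inequality between three characteristic numbers of a compact quaternionic K\"ahler manifold of negative scalar curvature and dimension at least eight. Equality holds if and only if the manifold is locally symmetric, of any type and rank, and the same numbers then determine the universal covering. In particular, the converse of Hirzebruch's proportionality principle is true in quaternionic K\"ahler geometry. The results extend to complete manifolds of finite volume with curvature in $L^4$. Compact orbifolds of positive scalar curvature satisfy the opposite inequality, with the same equality case.

\emph{Keywords: quaternionic K\"ahler manifolds, characteristic numbers, locally symmetric spaces, uniformization, finite volume}\par
\emph{MSC classification: 53C26, 53C35, 57R20.}
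\end{abstract}

\tableofcontents

\section{Introduction}

Among the holonomy groups in Berger's list \cite{Ber55}, the group $\Sp(n)\Sp(1)$ is the only one for which every known compact example is locally symmetric. A Riemannian manifold of dimension $4n\geq 8$ with holonomy in this group is called quaternionic K\"ahler. Such a manifold is Einstein, and we shall always assume that it is connected and that its scalar curvature is not zero.

In positive scalar curvature, LeBrun and Salamon \cite{LS94} conjectured that the only complete examples are the symmetric spaces found by Wolf \cite{Wol65}. Proofs have recently been announced \cite{OAI26,HLW26,Ye26}. They rely on the twistor space being a Fano manifold, and will not be used here.

Much less is known in negative scalar curvature. The non-compact duals of the Wolf spaces have compact quotients \cite{Bor63}, and compact examples cannot be deformed \cite{Hor96}. There are many complete examples which are not locally symmetric \cite{LeB91}. Cort\'es, R\"oser and Thung \cite{CRT21} constructed some with an end of finite volume, and Cort\'es and Tulli \cite{CT23} obtained incomplete examples of finite volume. The central question is whether a compact example, or a complete one of finite volume, has to be locally symmetric; see \cite[\S 14]{Ye26} for a recent account.

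In this article we show that local symmetry of such a manifold is decided by its characteristic numbers. Write $TM\otimes\C=E\otimes H$ locally, with $E$ and $H$ of ranks $2n$ and $2$, and put
\[
u=-c_2(H),\qquad c_2=c_2(E\oplus H),\qquad c_4=c_4(E\oplus H).
\]
These are globally defined rational classes. Indeed, $4u$ is the first Pontryagin class of the quaternionic structure bundle, and the Pontryagin classes of $M$ satisfy
\begin{equation}\label{eq:pont}
p_1=2(n-1)u-2c_2,\qquad p_1^2-2p_2=2c_2^2-4c_4-12c_2u+(2n-14)u^2 .
\end{equation}
We consider the ratios
\begin{equation}\label{eq:gamma}
\gamma_1(M)=\frac{\int_M c_2\,u^{n-1}}{\int_M u^n},\qquad
\gamma_2(M)=\frac{\int_M (7c_2^2-4c_4)\,u^{n-2}}{\int_M u^n}
\end{equation}
and the \emph{defect}
\begin{equation}\label{eq:delta}
\delta(M)=15(2n+1)\,\gamma_1^2+2(n+2)\,\gamma_1-3(2n-1)\,\gamma_2 .
\end{equation}
If $M$ is compact, these are rational numbers which depend only on the bordism class of the $\Sp(n)\Sp(1)$-structure. If it is not, the integrands are understood to be the Chern--Weil forms of the Levi-Civita connection. Our main result is the following, compare Theorem~\ref{thm:main}.

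\begin{thm}\label{thm:A}
Let $M$ be a quaternionic K\"ahler manifold of dimension $4n\geq 8$ and negative scalar curvature. Assume that $M$ is compact or, more generally, complete of finite volume with curvature tensor $R\in L^4$. Then
\[
\delta(M)\geq 0,
\]
with equality if and only if $M$ is locally symmetric. If the scalar curvature is normalized to be $-8n(n+2)$, then
\[
\frac{1}{\vol(M)}\int_M|\nabla R|^2\leq 32\,n(2n+1)\,\delta(M).
\]
\end{thm}

Nothing is assumed about the sectional curvature, the fundamental group or the local isometries of $M$. By Hirzebruch's principle \cite{Hir58}, the characteristic numbers of a compact locally symmetric space are proportional to those of its compact dual. We obtain the converse, see Theorem~\ref{thm:prop}.

\begin{thm}\label{thm:B}
Let $M$ be as in Theorem~\ref{thm:A} and let $X$ be a Wolf space of the same dimension. Then $M$ is covered by the non-compact dual of $X$, suitably scaled, if and only if $\gamma_1(M)=\gamma_1(X)$ and $\gamma_2(M)=\gamma_2(X)$.
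\end{thm}

For $X=\HH P^n$ this is classical: one has $\gamma_1\geq0$, with equality exactly for quaternionic space forms, cf.\ \cite{Sal82}. That statement is the direct analogue of the Chern number inequality for K\"ahler--Einstein manifolds \cite{CO75,Yau77}, and like the latter it only detects the model of rank one. In complex geometry one cannot do much better, since some simply connected surfaces of general type satisfy the relation $c_1^2=2c_2$ of quotients of the bidisc \cite{MT86}. Theorem~\ref{thm:A} detects the three classical series and the five exceptional spaces by a single equation. This includes the spaces $\SU(n,2)/\mathrm S(\mathrm U(n)\times \mathrm U(2))$ which are deformed in \cite{CRT21}.

We give three further applications. On a compact manifold of negative scalar curvature, the mean of $|\nabla R|^2$ is bounded explicitly in terms of the mean of $|R|^2$ and the scalar curvature (Corollary~\ref{cor:apriori}). A compact eight-dimensional example with the Betti numbers of $\HH P^2$ is locally symmetric (Corollary~\ref{cor:fake}), in analogy with Yau's uniformization of fake projective planes. Finally, compact orbifolds of positive scalar curvature satisfy $\delta\leq0$, again with equality only in the locally symmetric case (Theorem~\ref{thm:positive}). We do not decide whether $\delta>0$ actually occurs. By Theorem~\ref{thm:A}, the compact case of the central question above is equivalent to this problem about characteristic numbers.

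The closest predecessor of our method is the work of Hitchin and Sawon \cite{HS01} on the Rozansky--Witten invariants \cite{RW97} of hyper-K\"ahler manifolds. The polynomial $7c_2^2-4c_4$ is taken from their genus $\sqrt{\hat A}$, and for zero scalar curvature Proposition~\ref{prop:ihx} reduces to an instance of the IHX relation. An extension of these invariants to quaternionic K\"ahler manifolds was suggested in \cite{RS02}. The hyper-K\"ahler argument has two steps, the IHX relation and a factorization for disconnected graphs, and each acquires an error term when the scalar curvature is not zero. Our observation is that the first error is a multiple of $\int|\nabla R|^2$, up to a characteristic number, and that the second always has the same sign as the first.

The paper is organized as follows. In Section~\ref{sec:prelim} we fix notation and express the integrands in \eqref{eq:gamma} through the quaternionic Weyl tensor. In Section~\ref{sec:formulas} we derive an exact formula for the defect. Section~\ref{sec:unif} contains the proofs of the theorems and their applications.

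\section{Preliminaries}\label{sec:prelim}

\subsection{The curvature of a quaternionic K\"ahler manifold}

We use the formalism of \cite{Sal82} in index notation, with lower case indices for $E$ and upper case indices for $H$. Both bundles carry parallel symplectic forms, and the metric is $g_{aA,bB}=\eps_{ab}\eps_{AB}$. Our conventions, which are the same for $H$, are
\[
\eps^{ab}\eps_{cb}=\delta^a_c,\qquad \phi^a=\eps^{ab}\phi_b .
\]
Thus $\eps^{ab}\eps_{ab}=2n$, $\eps^{AB}\eps_{AB}=2$ and $\phi_a\psi^a=-\phi^a\psi_a$. Bundles of tensors with an even total number of indices are globally defined and have a real structure. The forms $\eps$ are real, contractions of real tensors are real, and $\langle S,T\rangle=S_{\cdots}T^{\cdots}$ is positive definite on real tensors. We write $\Delta=d^*d$ on functions, $\dv=-d^*$ on one-forms, and
\[
\lambda=\frac{\mathrm{scal}}{8n(n+2)} .
\]

\begin{thm}[\cite{Ale68,Sal82}]
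There is a real, totally symmetric tensor $W_{abcd}$, called the quaternionic Weyl tensor, such that
\begin{align}
[\nabla_{aA},\nabla_{bB}]\phi_c&=\eps_{AB}\big(W_{abc}{}^d\phi_d+\lambda(\eps_{ac}\phi_b+\eps_{bc}\phi_a)\big),\label{eq:RE}\\
[\nabla_{aA},\nabla_{bB}]\psi_C&=\lambda\,\eps_{ab}(\eps_{AC}\psi_B+\eps_{BC}\psi_A).\label{eq:RH}
\end{align}
\end{thm}

The normalization is confirmed by contracting, which gives $\mathrm{Ric}=2(n+2)\lambda g$. The curvature tensor is the sum of a parallel tensor and $\pm\eps_{AB}\eps_{CD}W_{abcd}$, so $|\nabla R|^2=4|\nabla W|^2$ in the tensor norm.

\begin{lem}\label{lem:bianchi}
The tensor $\nabla_{aA}W_{bcde}$ is symmetric in its five lower case indices.
\end{lem}

\begin{proof}
The second Bianchi identity reads
\[
\eps_{BC}\nabla_{aA}W_{bcde}+\eps_{CA}\nabla_{bB}W_{cade}+\eps_{AB}\nabla_{cC}W_{abde}=0 .
\]
Contracting with $\eps^{BC}$ gives $2\nabla_{aA}W_{bcde}=\nabla_{bA}W_{cade}+\nabla_{cA}W_{abde}$. Hence $\nabla_{aA}W_{bcde}$ equals its symmetrization in $a,b,c$.
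\end{proof}

\subsection{Contractions of the quaternionic Weyl tensor}

To keep track of signs we use the symbolic notation of classical invariant theory. Each copy of $W$ in a contraction receives a label $i\in\{1,2,3,4\}$ and is written formally as $W_{abcd}=i_ai_bi_ci_d$. Each copy of $\nabla W$ receives a label $r$ or $s$ and is written as $\nabla_{aA}W_{bcde}=s_As_as_bs_cs_ds_e$, which is legitimate by Lemma~\ref{lem:bianchi}. Contractions are denoted by
\[
(ij)=i_aj^a=-(ji),\qquad [rs]=r_As^A=-[sr].
\]
For $x,z\in E$ we also write $(ix)=i_ax^a$ and $(xz)=\eps_{ab}x^az^b$.

A monomial in these brackets is only a name for a contraction; no tensor is assumed to be decomposable. There are two rules. Labels of copies of the same tensor may be permuted. To apply $\nabla_{aA}$ to the copy $i$, one replaces $i$ by $s$ and multiplies by $s_As_a$.

We shall need the real functions
\[
w=(12)^4=|W|^2,\qquad \theta=(12)^2(23)^2(31)^2,
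\]
as well as the real skew-symmetric tensor $B$ and the real symmetric tensor $Z$ given by
\[
B_{ab}=1_a2_b(12)^3=W_{acde}W_b{}^{cde},\qquad Z(z,z,z,z)=(12)^2(1z)^2(2z)^2 .
\]
Note that $\eps^{ab}B_{ab}=w$ and $\langle Z,W\rangle=\theta$. Quartic invariants of $W$ are polynomials of degree four in
\[
\xi_1=(12)(34),\qquad \xi_2=(13)(42),\qquad \xi_3=(14)(23).
\]
A transposition of two labels interchanges two of the $\xi_k$ and changes the sign of all three. The value of a monomial of degree four is therefore unchanged when the $\xi_k$ are permuted, and it is one of
\[
w^2=\xi_1^4,\qquad m_{31}=\xi_1^3\xi_2,\qquad m_{22}=\xi_1^2\xi_2^2,\qquad m_{211}=\xi_1^2\xi_2\xi_3 .
\]
For instance, $|B|^2=\xi_1^3(13)(24)$ and $|Z|^2=\frac16\xi_1^2(\xi_2^2-4\xi_2\xi_3+\xi_3^2)$, that is,
\begin{equation}\label{eq:norms}
|B|^2=-m_{31},\qquad |Z|^2=\tfrac13(m_{22}-2m_{211}).
\end{equation}

\subsection{Characteristic forms}

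From now on $u$, $c_2$ and $c_4$ also denote the Chern--Weil forms of the Levi-Civita connection. If $\pm x_1,\dots,\pm x_n$ and $\pm h$ are the Chern roots of $E$ and $H$, then $u=h^2$ and $TM\otimes\C$ has the roots $\pm x_j\pm h$, which gives \eqref{eq:pont}. Let $\Omega=\omega_1^2+\omega_2^2+\omega_3^2$ be the fundamental four-form. It is a standard consequence of \eqref{eq:RH} that
\begin{equation}\label{eq:u}
u=\frac{\lambda^2}{4\pi^2}\,\Omega,\qquad\text{where}\quad \Omega^n=(2n+1)!\,\vol ,
\end{equation}
see \cite{Sal82} or \cite[\S3.1]{DGLS26}.

Let $e^{aA}$ be a local coframe adapted to $E\otimes H$. To an element $i\in E^*$ we associate an $\Sp(1)$-invariant two-form $\alpha_i$ and an endomorphism $N_i$ of $E^*$:
\[
\alpha_i=\tfrac12\eps_{AB}\,i_ai_b\,e^{aA}\wedge e^{bB},\qquad (N_i\phi)_a=i_ai^b\phi_b .
\]

\begin{lem}\label{lem:wedge}
For $k\leq n$ and any $2k$ elements of $E^*$, labelled $1,\dots,2k$, we have
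\[
\alpha_1\wedge\dots\wedge\alpha_{2k}\wedge\Omega^{n-k}=(-1)^k(2n-2k+1)!\,\det\big((ij)\big)_{1\leq i,j\leq 2k}\,\vol .
\]
\end{lem}

\begin{proof}
The mean of $(t_1\omega_1+t_2\omega_2+t_3\omega_3)^{2m}$ over $t\in S^2$ is $\Omega^m/(2m+1)$. Since the $\alpha_i$ are $\Sp(1)$-invariant, we may replace $\Omega^{n-k}$ by $(2n-2k+1)\,\omega^{2n-2k}$, where $\omega$ is any one of the K\"ahler forms. In a unitary frame of $H$ with $\eps_{+-}=1$ we take $\omega=\sqrt{-1}\,\eps_{ab}\,e^{a+}\wedge e^{b-}$, and then $\alpha_i=i_ai_b\,e^{a+}\wedge e^{b-}$. The top power of a form $T_{ab}\,e^{a+}\wedge e^{b-}$ is proportional to $\det T$. Hence
\begin{equation}\label{eq:det}
\frac{1}{(2n)!}\Big(\omega+\sum_i t_i\alpha_i\Big)^{2n}=\det\Big(\mathrm{id}-\sqrt{-1}\sum_i t_iN_i\Big)\vol .
\end{equation}
By the identity $\det(\mathrm{id}+ST)=\det(\mathrm{id}+TS)$, this determinant equals that of the $2k\times 2k$ matrix with entries $\delta_{ij}-\sqrt{-1}\,t_i\,(ij)$. Now compare the coefficients of $t_1\cdots t_{2k}$.
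\end{proof}

Both sides of the formula are quadratic in each element, so it may be applied to labels.

\begin{prop}\label{prop:forms}
At every point of $M$ we have
\[
c_2\,u^{n-1}=\frac{w}{4n(2n+1)\lambda^2}\,u^n,\qquad
(7c_2^2-4c_4)\,u^{n-2}=\frac{q}{16n(n-1)(4n^2-1)\lambda^4}\,u^n,
\]
where $q=5w^2+12m_{31}+2m_{22}-10m_{211}$.
\end{prop}

\begin{proof}
We use the well-known connection $\hat\nabla=\nabla+L$ on $E^*\oplus H^*$, cf.\ \cite[\S3.1]{DGLS26}, given by
\[
\hat\nabla_{aA}(\phi_c,\psi_C)=(\nabla_{aA}\phi_c+\eps_{ac}\psi_A,\ \nabla_{aA}\psi_C+\lambda\eps_{AC}\phi_a).
\]
As $L$ is parallel, the curvature of $\nabla+tL$ is $F_t=F_0+t^2L\wedge L$. This is block diagonal, while $L$ is off-diagonal. The transgression forms $\tr(L\wedge F_t^{k})$ thus vanish, and $\hat\nabla$ has the same Chern forms as $\nabla$. Furthermore,
\[
[L_{aA},L_{bB}](\phi_c,\psi_C)=-\lambda\big(\eps_{AB}(\eps_{ac}\phi_b+\eps_{bc}\phi_a),\ \eps_{ab}(\eps_{AC}\psi_B+\eps_{BC}\psi_A)\big)
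\]
cancels the terms with $\lambda$ in \eqref{eq:RE} and \eqref{eq:RH}. So the curvature $\cR$ of $\hat\nabla$ is zero on $H^*$, and on $E^*$ it is $\alpha_1\otimes N_1$ in symbolic notation. Traces of odd powers of $\cR$ vanish, and Newton's identities give
\begin{equation}\label{eq:newton}
c_2=\frac{\tr\cR^2}{8\pi^2},\qquad 2c_2^2-4c_4=\frac{\tr\cR^4}{16\pi^4},\qquad
7c_2^2-4c_4=\frac{5(\tr\cR^2)^2+4\tr\cR^4}{64\pi^4}.
\end{equation}
We have $\tr(N_1N_2)=-(12)^2$ and $\tr(N_1N_2N_3N_4)=-\xi_1\xi_3$. The determinant in Lemma~\ref{lem:wedge} is $(12)^2$ for $k=1$, and for $k=2$ it is the square of the Pfaffian $\xi_1+\xi_2+\xi_3$. Therefore
\begin{align*}
\tr\cR^2\wedge\Omega^{n-1}&=(2n-1)!\;w\vol,\\
\big(5(\tr\cR^2)^2+4\tr\cR^4\big)\wedge\Omega^{n-2}&=(2n-3)!\,(5\xi_1^2-4\xi_1\xi_3)(\xi_1+\xi_2+\xi_3)^2\vol .
\end{align*}
The claim now follows from \eqref{eq:u} and the expansions
\begin{align*}
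\xi_1^2(\xi_1+\xi_2+\xi_3)^2&=w^2+4m_{31}+2m_{22}+2m_{211},\\
\xi_1\xi_3(\xi_1+\xi_2+\xi_3)^2&=2m_{31}+2m_{22}+5m_{211}.\qedhere
\end{align*}
\end{proof}

\section{Integral formulas for the quaternionic Weyl tensor}\label{sec:formulas}

\subsection{A quartic divergence}

Our first aim is to eliminate $m_{22}$ and $m_{211}$ from $q$. We start with the part of $\nabla^2W$ which is determined algebraically by $W$. Put
\[
Y_{a\,bcdef}=\eps^{AB}\nabla_{aA}\nabla_{bB}W_{cdef}.
\]
This tensor is symmetric in its last five indices. We write $Y(x;z^5)$, $Y(z;xz^4)$ and so on for its values on vectors.

\begin{lem}\label{lem:Y}
We have
\begin{align}
Y(x;z^5)&=10\big((21)(1x)(1z)^2(2z)^3+\lambda\,(xz)(2z)^4\big),\label{eq:Y}\\
\nabla^*\nabla W&=6Z-4(n+2)\lambda W.\label{eq:lap}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{eq:RE} to the four indices of $W_{cdef}$ and contract with $\eps^{AB}x^az^bz^cz^dz^ez^f$. This gives
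\[
Y(x;z^5)+Y(z;xz^4)=8\big((21)(1x)(1z)^2(2z)^3+\lambda\,(xz)(2z)^4\big).
\]
For $x=z$ the right-hand side is $8(21)(1z)^3(2z)^3$, which vanishes because it is skew in the labels $1$ and $2$. Thus $Y(z;z^5)=0$ for all $z$. Differentiating in the direction $x$ gives $Y(x;z^5)+5Y(z;xz^4)=0$, and \eqref{eq:Y} follows.

Next, $-\nabla^*\nabla W=\eps^{ab}Y_{a\,b\cdots}$ is the mean of the five contractions of $x$ with one of the factors $z$ in \eqref{eq:Y}. In the first summand, two of these give zero and three give $-Z$. In the second, one gives $2n\lambda W$ and four give $\lambda W$. This proves \eqref{eq:lap}.
\end{proof}

Consider the two real one-forms
\[
J_{aA}=r_A\,r_a\,(34)^2(r3)^2(r4)^2,\qquad J'_{aA}=r_A\,3_a\,(34)(r3)^2(r4)^3 .
\]
Both are contractions of $\nabla W\otimes W\otimes W$.

\begin{prop}\label{prop:ihx}
On any quaternionic K\"ahler manifold,
\[
q=5w^2-10|B|^2+4(n-1)\lambda\,\theta+\dv(2J'-J).
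\]
\end{prop}

\begin{proof}
We compute $\dv J=\eps^{ba}\eps^{BA}\nabla_{bB}J_{aA}$ by the Leibniz rule. Put
\[
\Xi=[rs](rs)^3(r3)^2(s3)^2 .
\]
Differentiating the copy $4$ gives $[sr](sr)(3s)^2(r3)^2(rs)^2=\Xi$, and so does differentiating the copy $3$. Differentiating the copy $r$ gives $-\langle\nabla^*\nabla W,Z\rangle$. By \eqref{eq:lap} and \eqref{eq:norms},
\begin{equation}\label{eq:divJ}
\dv J=2\Xi-2m_{22}+4m_{211}+4(n+2)\lambda\theta .
\end{equation}

In $\dv J'$, differentiating the copy $3$ produces the factor $(ss)=0$. Differentiating the copy $4$ gives $[sr](s3)(3s)(r3)^2(rs)^3=\Xi$. Differentiating the copy $r$ gives $(34)\,Y(3;3^24^3)$, which we evaluate by polarizing \eqref{eq:Y}:
\begin{align*}
Y(3;3^24^3)&=(21)(13)\big((13)^2(24)^3+6(13)(14)(23)(24)^2+3(14)^2(23)^2(24)\big)\\
&\quad+6\lambda\,(34)(23)^2(24)^2 .
\end{align*}
Multiplying by $(34)$, we obtain $\xi_1\xi_2^3-6\xi_1\xi_2^2\xi_3+3\xi_1\xi_2\xi_3^2+6\lambda\theta$. Hence
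\begin{equation}\label{eq:divJ'}
\dv J'=\Xi+m_{31}-3m_{211}+6\lambda\theta .
\end{equation}
The term $\Xi$ cancels between \eqref{eq:divJ} and \eqref{eq:divJ'}, leaving
\[
\dv(2J'-J)=2m_{31}+2m_{22}-10m_{211}-4(n-1)\lambda\theta .
\]
Since $m_{31}=-|B|^2$, this is the assertion.
\end{proof}

\subsection{The tensor \texorpdfstring{$B$}{B} and the quaternionic Hessian}

For a skew-symmetric tensor $\beta_{ab}$ we define its trace, its trace-free part and a one-form $\partial\beta$ by
\[
\tr\beta=\eps^{ab}\beta_{ab},\qquad \beta^\circ=\beta-\frac{\tr\beta}{2n}\,\eps,\qquad (\partial\beta)_{bA}=\eps^{ac}\nabla_{cA}\beta_{ab}.
\]
Then $\partial(f\eps)=df$ for every function $f$. The quaternionic Hessian
\[
(\cH f)_{ab}=\eps^{AB}\nabla_{aA}\nabla_{bB}f
\]
is skew-symmetric with trace $-\Delta f$. We write $\cH^\circ f$ for its trace-free part and abbreviate
\[
\mu=\frac{n-1}{2n}.
\]

\begin{lem}\label{lem:partial}
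We have $\partial B^\circ=\mu\,dw$ and $\partial\cH^\circ f=-\mu\,d(\Delta f+4n\lambda f)$.
\end{lem}

\begin{proof}
In $\partial B$, differentiating the copy $1$ produces the factor $(ss)=0$. Differentiating the copy $2$ gives $s_As_b(1s)^4=\frac12\nabla_{bA}w$. Subtracting $\frac1{2n}dw$ yields the first formula.

For the second, put $K_{CA\,bB}=\eps^{ac}\nabla_{cC}\nabla_{aA}\nabla_{bB}f$, so that $(\partial\cH f)_{bC}=\eps^{AB}K_{CA\,bB}$. The skew part of $K$ in $C,A$ is a trace. The symmetric part is a commutator, to which \eqref{eq:RE} does not contribute because it is symmetric in $a,c$. Explicitly,
\begin{align*}
K_{CA\,bB}-K_{AC\,bB}&=\eps_{CA}(\nabla^*\nabla df)_{bB},\\
K_{CA\,bB}+K_{AC\,bB}&=\eps^{ac}[\nabla_{cC},\nabla_{aA}]\nabla_{bB}f=-2n\lambda(\eps_{CB}\nabla_{bA}f+\eps_{AB}\nabla_{bC}f).
\end{align*}
Add these equations, contract with $\eps^{AB}$ and use Bochner's formula $\nabla^*\nabla df=d\Delta f-2(n+2)\lambda\,df$. The result is
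\[
2\,\partial\cH f=-\nabla^*\nabla df-6n\lambda\,df=-d\Delta f-4(n-1)\lambda\,df .
\]
Finally, $\partial\cH^\circ f=\partial\cH f+\frac1{2n}d\Delta f$.
\end{proof}

If $f$ is real with compact support, integration by parts gives $\int\langle\cH f,\beta\rangle=-\int\langle df,\partial\beta\rangle$. We apply this to $\beta=\cH^\circ f$ and to $\beta=B^\circ$. Writing $\|\cdot\|$ for the $L^2$-norm, we get
\begin{equation}\label{eq:hess}
\|\cH^\circ f\|^2=\mu\big(\|\Delta f\|^2+4n\lambda\|df\|^2\big),\qquad
\int_M\langle\cH^\circ f,B^\circ\rangle=-\mu\int_M w\,\Delta f .
\end{equation}
The first identity is a Bochner formula of the kind used by Corlette \cite{Cor92}.

\begin{lem}\label{lem:comm}
If $\beta$ is skew-symmetric and trace-free, then
\[
\eps^{bc}[\nabla_{aA},\nabla_{bB}]\beta_{cd}=2n\lambda\,\eps_{AB}\,\beta_{ad}.
\]
In particular, $\nabla W=0$ implies $B^\circ=0$.
\end{lem}

\begin{proof}
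Apply \eqref{eq:RE} to both indices. In each of the two terms involving $W$, two indices of $W$ are contracted with a skew tensor, so these terms vanish. What remains is $\lambda\eps_{AB}$ times
\[
\eps^{bc}(\eps_{ac}\beta_{bd}+\eps_{bc}\beta_{ad}+\eps_{ad}\beta_{cb}+\eps_{bd}\beta_{ca})=(1+2n+0-1)\beta_{ad}.
\]
If $W$ is parallel, then so is $B^\circ$, and the last claim follows from $\lambda\neq0$.
\end{proof}

\subsection{The formula for the defect}

\begin{mydef}
A quaternionic K\"ahler manifold of dimension $4n\geq8$ is \emph{admissible} if it is complete, has finite volume and satisfies $\int_M|R|^4<\infty$. We then write $\av(f)=\vol(M)^{-1}\int_Mf$ and $\bar w=\av(w)$.
\end{mydef}

On an admissible manifold every polynomial of degree at most four in $W$ is integrable. By Proposition~\ref{prop:forms}, the numbers \eqref{eq:gamma} are therefore defined, and
\begin{equation}\label{eq:gammaW}
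\gamma_1=\frac{\bar w}{4n(2n+1)\lambda^2},\qquad \gamma_2=\frac{\av(q)}{16n(n-1)(4n^2-1)\lambda^4}.
\end{equation}

\begin{rem}
The curvature condition holds on the ends of finite volume constructed in \cite{CRT21}. In the notation of that paper, rescaling the coordinates identifies $g^c$ near the level $\rho$ with $g^{c/\rho}$ near the level $1$. As the levels are locally homogeneous, $|R|$ is a continuous function of $c/\rho\in[0,\infty)$. It is thus bounded on $\{\rho\geq\rho_0\}$.
\end{rem}

We can now prove the main result of this section. It holds for both signs of $\lambda$.

\begin{thm}\label{thm:formula}
Let $M$ be admissible and put $\cE=\av\big(|B^\circ|^2-\mu(w-\bar w)^2\big)$. Then
\begin{equation}\label{eq:formula}
8n(2n+1)\lambda^4\,\delta(M)=-\lambda\,\av\big(|\nabla W|^2\big)+\frac{15}{n-1}\,\cE .
\end{equation}
In particular, $\delta(M)=0$ if $M$ is locally symmetric.
\end{thm}

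\begin{proof}
We use Gaffney's theorem \cite{Gaf54}: if a one-form on a complete oriented Riemannian manifold is integrable and has integrable divergence, then the integral of the divergence is zero.

By \eqref{eq:lap}, the function $\langle\nabla^*\nabla W,W\rangle=6\theta-4(n+2)\lambda w$ is integrable. Let $\chi$ be a compactly supported function with $0\leq\chi\leq1$ and $|d\chi|\leq1$. Integration by parts and Young's inequality give
\[
\int_M\chi^2|\nabla W|^2\leq2\int_M|\langle\nabla^*\nabla W,W\rangle|+4\int_Mw .
\]
Since $M$ is complete, $\chi$ can be chosen equal to $1$ on any given compact set. Hence $\nabla W\in L^2$, and by the Cauchy--Schwarz inequality $dw$, $J$ and $J'$ are integrable.

Gaffney's theorem now applies to $dw$, because $\frac12\Delta w=\langle\nabla^*\nabla W,W\rangle-|\nabla W|^2$ is integrable. It yields
\[
\av(\theta)=\tfrac16\av\big(|\nabla W|^2\big)+\tfrac23(n+2)\lambda\bar w .
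\]
It also applies to $2J'-J$, whose divergence is a polynomial of degree four in $W$ by Proposition~\ref{prop:ihx}. From $|B|^2=|B^\circ|^2+w^2/(2n)$ we get $5w^2-10|B|^2=10(\mu w^2-|B^\circ|^2)$, which has mean $10\mu\bar w^2-10\cE$. Taking means in Proposition~\ref{prop:ihx}, we find
\[
\av(q)=\frac{5(n-1)}{n}\bar w^2+\frac83(n-1)(n+2)\lambda^2\bar w+\frac23(n-1)\lambda\av\big(|\nabla W|^2\big)-10\,\cE .
\]
Multiply by $3/\big(16n(n-1)(2n+1)\lambda^4\big)$ and use \eqref{eq:gammaW}. The left-hand side becomes $3(2n-1)\gamma_2$, and the first two terms on the right become $15(2n+1)\gamma_1^2$ and $2(n+2)\gamma_1$. This gives \eqref{eq:formula}.

If $\nabla W=0$, then $w$ is constant and $B^\circ=0$ by Lemma~\ref{lem:comm}. So $\cE=0$ and $\delta(M)=0$.
\end{proof}

\begin{rem}
The constants can be checked independently on $\mathrm{Gr}_2(\C^{n+2})$. Its twistor space is a hypersurface of bidegree $(1,1)$ in $\C P^{n+1}\times\C P^{n+1}$. If $x,y$ are the hyperplane classes, then $h=\frac{x+y}2$ and $\mathrm{ch}(E\oplus H)=2(n+2)\cosh\frac{x-y}{2}-2\cosh h$ on this hypersurface. One finds
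\[
\gamma_1=\frac{3(n+1)}{2n+1},\qquad \gamma_2=\frac{(n+1)(47n+49)}{4n^2-1},
\]
and these values do satisfy $\delta=0$.
\end{rem}

\section{Uniformization}\label{sec:unif}

\subsection{Manifolds of finite volume}

It remains to determine the sign of $\cE$. Its integrand has no sign, and the argument is global.

\begin{prop}\label{prop:sign}
If $M$ is admissible and $\lambda<0$, then $\cE\geq0$.
\end{prop}

\begin{proof}
Both $w$ and $B^\circ$ lie in $L^2$. Since $\lambda<0$, the first identity in \eqref{eq:hess} gives $\|\cH^\circ f\|\leq\sqrt\mu\,\|\Delta f\|$. The second then shows that
\begin{equation}\label{eq:dual}
\sqrt\mu\,\Big|\int_Mw\,\Delta f\Big|\leq\|B^\circ\|\,\|\Delta f\|\qquad\text{for all }f\in C_c^\infty(M).
\end{equation}
An $L^2$-function orthogonal to $\Delta C_c^\infty(M)$ is harmonic, and $L^2$-harmonic functions on a complete connected manifold are constant \cite{Yau76}. The closure of $\Delta C_c^\infty(M)$ in $L^2$ is therefore the space of functions of mean zero. Choose $f_j\in C_c^\infty(M)$ with $\Delta f_j\to w-\bar w$ in $L^2$. In the limit, \eqref{eq:dual} becomes $\sqrt\mu\,\|w-\bar w\|^2\leq\|B^\circ\|\,\|w-\bar w\|$. Hence $\mu\|w-\bar w\|^2\leq\|B^\circ\|^2$.
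\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be admissible with $\lambda<0$. Then
\[
\av\big(|\nabla R|^2\big)\leq32\,n(2n+1)\,|\lambda|^3\,\delta(M).
\]
In particular $\delta(M)\geq0$, and $\delta(M)=0$ if and only if $M$ is locally symmetric.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:formula} and Proposition~\ref{prop:sign} with $|\nabla R|^2=4|\nabla W|^2$.
\end{proof}

When $\delta(M)=0$, the universal covering of $M$ is the non-compact dual $G/K$ of a Wolf space \cite{Wol65}. We write $\mf k=\mf{sp}(1)\oplus\mf k'$ with $\mf k'\subset\mf{sp}(n)$.

\begin{lem}\label{lem:table}
On the quotients of finite volume of $G/K$, and on its compact dual, $\gamma_1$ takes the following values.
\[
\begin{array}{c|cccccccc}
G&\Sp(n,1)&\SU(n,2)&\SO_0(n,4)&G_{2(2)}&F_{4(4)}&E_{6(2)}&E_{7(-5)}&E_{8(-24)}\\ \hline
n&\geq2&\geq2&\geq3&2&7&10&16&28\\[2pt]
\gamma_1&0&\frac{3(n+1)}{2n+1}&\frac{9(n-1)}{2n+1}&\frac73&4&5&7&11
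\end{array}
\]
For each fixed $n$ these values are distinct.
\end{lem}

\begin{proof}
Let $d=n(2n+1)=\dim\mf{sp}(n)$. By \eqref{eq:RE}, the curvature operator acts on $\mf{sp}(n)_\C=S^2E^*$ as a multiple of $\Phi\colon\sigma_{ab}\mapsto W_{ab}{}^{cd}\sigma_{cd}+2\lambda\sigma_{ab}$. We have $\tr\Phi=2\lambda d$ and $\tr\Phi^2=w+4\lambda^2d$, so \eqref{eq:gammaW} gives
\[
\gamma_1+1=d\,\frac{\tr\Phi^2}{(\tr\Phi)^2}.
\]
On a symmetric space with $\mf g=\mf k\oplus\mf p$, the operator $\Phi$ vanishes on the orthogonal complement of $\mf k'$. On each simple or central ideal of $\mf k'$ it is a scalar. Up to a common factor, this scalar is the ratio of the trace form of $\mf p$ to a fixed invariant form of $\mf g$.

If $\mf k'$ is simple, it follows that $\gamma_1+1=d/\dim\mf k'$. This covers $\Sp(n,1)$ and the exceptional groups, for which $\dim\mf k'=3,21,35,66,133$. For $\SU(n,2)$ the eigenvalues on $\mf{su}(n)$ and $\mf u(1)$ are in the ratio $2:(n+2)$. For $\SO_0(n,4)$ the eigenvalues on $\mf{so}(n)$ and $\mf{sp}(1)$ are in the ratio $4:n$. This gives $\gamma_1+1=\frac{5n+4}{2n+1}$ and $\gamma_1+1=\frac{11n-8}{2n+1}$, respectively.
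\end{proof}

\begin{thm}\label{thm:prop}
Let $M$ be admissible with $\lambda<0$ and let $X$ be a Wolf space of the same dimension. The universal covering of $M$ is homothetic to the dual of $X$ if and only if $\gamma_k(M)=\gamma_k(X)$ for $k=1,2$.
\end{thm}

\begin{proof}
Duality replaces $(W,\lambda)$ by $(-W,-\lambda)$, which does not change \eqref{eq:gammaW}. So the condition is necessary. If it holds, then $\delta(M)=\delta(X)=0$ by Theorem~\ref{thm:formula}. Thus $M$ is locally symmetric by Theorem~\ref{thm:main}, and Lemma~\ref{lem:table} identifies its universal covering.
\end{proof}

\subsection{Compact manifolds}

In the compact case the defect can also be bounded from above. The two positivity arguments in the next proof are of the kind used in \cite{DGLS26} for positive scalar curvature.

\begin{cor}\label{cor:apriori}
Let $M$ be compact with $\lambda<0$. Then $\gamma_2\geq3\gamma_1^2$, and consequently
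\[
\av\big(|\nabla R|^2\big)\leq64\,n(n+2)(2n+1)\,|\lambda|^3\,\gamma_1(6\gamma_1+1),\qquad \gamma_1=\frac{\av(|W|^2)}{4n(2n+1)\lambda^2}.
\]
\end{cor}

\begin{proof}
Write $7c_2^2-4c_4=3c_2^2+4(c_2^2-c_4)$. We treat the two summands separately.

The two-form $F=\frac{\sqrt{-1}}{2\pi}\cR$ takes values in the Hermitian endomorphisms of $E^*$. For $e\in E^*$, the form $e^*Fe$ is thus real and $\Sp(1)$-invariant. For any such two-form $\alpha$, formula \eqref{eq:det} gives $(\omega+t\alpha)^{2n}=\prod_{j=1}^n(1-t^2a_j^2)\,\omega^{2n}$ with real $a_j$. As in Lemma~\ref{lem:wedge}, it follows that $\alpha^4\wedge\Omega^{n-2}\geq0$. By Wick's formula and \eqref{eq:newton}, the mean of $(e^*Fe)^4$ over a standard complex Gaussian vector $e$ is
\[
3(\tr F^2)^2+6\tr F^4=24(c_2^2-c_4).
\]
Hence $\int(c_2^2-c_4)u^{n-2}\geq0$.

The form $c_2$ is $\Sp(1)$-invariant, and so is its harmonic part. The $\Sp(1)$-invariant four-forms decompose as $\C\Omega\oplus\Lambda^2_0E\oplus V$, where $V$ is irreducible of highest weight $(2,2,0,\dots,0)$. A compact quaternionic K\"ahler manifold of non-zero scalar curvature has no harmonic forms of type $\Lambda^2_0E$ \cite[Prop.~5.1]{SW02}. By Schur's lemma $V\wedge\Omega^{n-1}=0$, so the harmonic part of $c_2$ is $\gamma_1u+\eta$ with $\eta$ a real section of $V$.

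The invariant Hermitian form $\eta\wedge\bar\eta\wedge\Omega^{n-2}$ on $V$ is positive definite. It suffices to check this on the highest weight vector $\alpha_x\wedge\alpha_y$, where $x,y\in E^*$ are orthonormal and $(xy)=0$, and there the determinant in Lemma~\ref{lem:wedge} equals $1$. Hence $\int c_2^2u^{n-2}\geq\gamma_1^2\int u^n$.

Together these give $\gamma_2\geq3\gamma_1^2$, so $\delta(M)\leq2(n+2)\gamma_1(6\gamma_1+1)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

In dimension eight, the Betti numbers alone can force the defect to vanish.

\begin{cor}\label{cor:fake}
Let $M$ be a compact eight-dimensional quaternionic K\"ahler manifold of negative scalar curvature with the Betti numbers of $\HH P^2$. Then $M$ is covered by the quaternionic hyperbolic plane or by $G_{2(2)}/\SO(4)$. In particular, no manifold homotopy equivalent to $\HH P^2$ or to $G_2/\SO(4)$ admits a quaternionic K\"ahler metric of negative scalar curvature.
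\end{cor}

\begin{proof}
The Euler characteristic is $3$, and the signature is $1$ because $v\coloneqq\int u^2>0$. The Euler class is $(h^2-x_1^2)(h^2-x_2^2)=\frac18(4p_2-p_1^2)$. Together with the signature theorem $\int(7p_2-p_1^2)=45$, this gives $\int p_1^2=4$, $\int p_2=7$ and $\hat A(M)=0$. Since $b_4=1$, we have $p_1=tu$ in real cohomology, with $t^2v=4$.

The manifold $M$ is spin, with $S^+=S^2H\oplus\Lambda^2_0E$ and $S^-=E\otimes H$ \cite{Sal82,SW02}. The Dirac operator twisted by $S^2H$ is the restriction of $d+d^*$ to $S\otimes S^2H\subset S\otimes S\cong\Lambda^*T^*M\otimes\C$. By hypothesis the harmonic forms are spanned by $1,\Omega,\Omega^2$, so they are exactly the parallel forms defined by invariants of $\Sp(2)\Sp(1)$. There is one such invariant in $S^+\otimes S^2H$ and none in $S^-\otimes S^2H$. As $\mathrm{ch}(S^2H)=3+4u+\frac43u^2$, the index theorem gives
\[
1=3\hat A(M)-\frac16\int_Mp_1u+\frac43\int_Mu^2=\frac{(8-t)v}{6}.
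\]
Thus $3t^2+2t-16=0$, and $(t,v)$ is $(2,1)$ or $(-\frac83,\frac9{16})$. By \eqref{eq:pont},
\[
\gamma_1=1-\frac t2,\qquad \gamma_2=-\frac{10}{v}+5\gamma_1^2+12\gamma_1+10 .
\]
So $(\gamma_1,\gamma_2)$ is $(0,0)$ or $(\frac73,\frac{427}9)$. In both cases $\delta=75\gamma_1^2+8\gamma_1-9\gamma_2=0$. Theorem~\ref{thm:main} and Lemma~\ref{lem:table} give the first claim. The second follows because $\HH P^2$ and $G_2/\SO(4)$ have these Betti numbers and are simply connected.
\end{proof}

\subsection{Orbifolds of positive scalar curvature}

There are many compact quaternionic K\"ahler orbifolds of positive scalar curvature which are not locally symmetric \cite{GL88}. We define $\delta$ for them by means of Chern--Weil forms, as before. Theorem~\ref{thm:formula} and the identities \eqref{eq:hess} remain valid, since in the compact case their proofs use only local computations and Stokes' theorem.

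\begin{thm}\label{thm:positive}
Let $M$ be a compact connected quaternionic K\"ahler orbifold of dimension $4n\geq8$ with $\lambda>0$. Then
\[
\av\big(|\nabla R|^2\big)\leq-32\,n(2n+1)\,\lambda^3\,\delta(M).
\]
In particular $\delta(M)\leq0$, with equality if and only if $M$ is locally symmetric.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:formula} it suffices to show that $\cE\leq0$. Call a skew-symmetric tensor $\beta$ \emph{closed} if the alternation of $\nabla_{cC}\beta_{ab}$ over $c,a,b$ vanishes. By Lemma~\ref{lem:bianchi}, the tensor $B$ is closed.

We claim that $\cH f-2\lambda f\eps$ is closed for every function $f$. Let $T_{CAB}$, $t_C$ and $\sigma_C$ be the alternations over $c,a,b$ of
\[
\nabla_{cC}\nabla_{aA}\nabla_{bB}f,\qquad \nabla_{cC}(\cH f)_{ab},\qquad \eps_{ab}\nabla_{cC}f .
\]
Symmetry of the Hessian gives $T_{CAB}=\frac12\eps_{AB}t_C$. The identities \eqref{eq:RE} and \eqref{eq:RH} give $T_{CAB}+T_{ACB}=\lambda(\eps_{AB}\sigma_C+\eps_{CB}\sigma_A)$. Hence $t=2\lambda\sigma$, as claimed.

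Since $\lambda>0$, we can solve $\Delta f+4n\lambda f=-w$. Then
\[
\beta=B-(\cH f-2\lambda f\eps)=B^\circ-\cH^\circ f
\]
is closed and trace-free, and $\partial\beta=0$ by Lemma~\ref{lem:partial}. Contracting the formula of Lemma~\ref{lem:comm} with $\eps^{AB}$ therefore gives $\nabla^{cA}\nabla_{aA}\beta_{cd}=4n\lambda\beta_{ad}$. Applying $\nabla^{cA}$ to the closedness condition $\nabla_{cA}\beta_{ad}=\nabla_{aA}\beta_{cd}-\nabla_{dA}\beta_{ca}$, we obtain
\[
\nabla^*\nabla\beta+8n\lambda\beta=0 .
\]
Hence $\beta=0$, that is, $B^\circ=\cH^\circ f$. By \eqref{eq:hess},
\[
\|B^\circ\|^2=\mu\big(\|\Delta f\|^2+4n\lambda\|df\|^2\big)\leq\mu\big\|\Delta f+4n\lambda(f-\av f)\big\|^2=\mu\|w-\bar w\|^2 .
\]
This means that $\cE\leq0$.
\end{proof}

\end{document}
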